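# A short proof, and a correction, of the Arias–Rodríguez-López endpoint estimates for bilinear pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Arias and Rodríguez-López on bilinear operators of type (1,1) in Triebel–Lizorkin spaces of generalised smoothness. Every kernel is majorised by dilates of one positive band-limited function. Beyond elementary facts, the only result quoted is the scalar Hardy–Littlewood maximal theorem. One case of the original statement, part II with $p=\infty$, is false. There we give a counterexample and find the necessary and sufficient condition on the weights.

## 1. The theorem

### Notation

We use the setting of [1]. Fix a smooth function $\varphi_0$ on $\mathbb R^n$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\varphi=\varphi_0-\varphi_0(2\,\cdot)$ and $\varphi_j=\varphi(2^{-j}\cdot)$ for $j\ge1$. Let
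$$\Delta_j=\varphi_j(D),\qquad S_j=\Delta_0+\dots+\Delta_j=\varphi_0(2^{-j}D).$$
The *spectrum* of a function is the support of its Fourier transform. Sequences of functions are indexed by $j\ge0$ and extended by zero to $j<0$. We write $k_\pm=\max(\pm k,0)$.

For $0<p,q\le\infty$, let $\|(h_j)\|_{p,q}$ be the $L^p(\ell^q)$ quasi-norm, except that
$$\|(h_j)\|_{\infty,q}=\sup_{\nu\ge0}\ \sup_{Q\in\mathcal D_\nu}\Big(\frac1{|Q|}\int_Q\sum_{j\ge\nu}|h_j|^q\Big)^{1/q}\qquad(q<\infty).$$
Here $\mathcal D_\nu$ is the set of dyadic cubes of side $2^{-\nu}$.

A positive monotone function $w$ on $(0,\infty)$, constant on $[1,\infty)$, is *admissible* if $w_j:=w(2^{-j})$ satisfies $w_{2j}\approx w_j$. For $1\le j\le\ell$, at most $1+\log_2(1+\ell-j)$ doublings take $j$ to $\ell$ or beyond. Hence, for some $b\ge0$,
$$w_j/w_\ell\lesssim(1+|j-\ell|)^b\qquad(j,\ell\ge0).\tag{1}$$

Set
$$\|f\|_{F^{s,w}_{p,q}}=\|(2^{js}w_j\Delta_jf)\|_{p,q},\qquad F^s_{p,q}=F^{s,1}_{p,q},\qquad B^s_{\infty,\infty}=F^s_{\infty,\infty}.$$
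For $q<p=\infty$, the definition in [1] adds the term $\|\Delta_0f\|_\infty$. By (9) below, this makes no difference. Also set
$$\|g\|_{X_w}=\|g\|_{\mathrm{BMO}}+\sup_{t>0}\frac{\|\phi(tD)g\|_\infty}{w(t)},$$
where $\phi\in C_c^\infty$ is a fixed cutoff with $\phi(0)\ne0$.

We study the operators
$$T_\sigma(f,g)(x)=(2\pi)^{-2n}\iint\sigma(x,\xi,\eta)\hat f(\xi)\hat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta$$
with $\sigma=\sum_{j\ge0}\sigma_j$. The $\sigma_j$ are smooth, and for some $m\in\mathbb R$ and some integer $L\geq 1$,
$$\begin{gathered}
|\partial_x^\alpha\partial_{\xi,\eta}^\beta\sigma_j|\le C_{\alpha,\beta}\,2^{j(m+|\alpha|-|\beta|)}\quad\text{for all }\alpha,\beta;\\
\text{on }\operatorname{supp}\sigma_j:\quad |\xi|,|\eta|\le2^{j+L},\ \text{ and }\ |\xi|\ge2^{j-L}\text{ if }j\ge1.
\end{gathered}\tag{2}$$
The symbols in the main theorem of [1] are a special case, in which $\sigma_j=\mathtt m_j(x)\psi_j(\xi)\phi_j(\eta)$.

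For $1<q<\infty$, with conjugate exponent $q'$, and for $t\in\{1,q'\}$, put
$$A_t=\sup_{\ell\ge0}\Big(\sum_{j\ge\ell}w_j^{-q}\Big)^{1/q}\Big(\sum_{k=0}^{\ell}v_k^{-t}\Big)^{1/t}.$$
Note that $A_{q'}\le A_1$.

### Statement

**Theorem.** *Let $\sigma$ satisfy (2). Let $w,v$ be admissible, with $w$ non-increasing. Let $0<p,q\le\infty$ and $s>n\big(1/\min(1,p,q)-1\big)$.*

**(I)** *For all $f,g\in\mathcal S$,*
$$\|T_\sigma(f,g)\|_{F^{s,1/w}_{p,q}}\lesssim\|f\|_{F^{s+m}_{p,q}}\|g\|_{X_w}.$$

**(II)** *Let $1<q<\infty$. Assume $A_{q'}<\infty$ if $p<\infty$, and $A_1<\infty$ if $p=\infty$. Then for all $f,g\in\mathcal S$,*
$$\|T_\sigma(f,g)\|_{F^{s,1/w}_{p,q}}\lesssim\|f\|_{B^{s+m}_{\infty,\infty}}\|g\|_{F^{0,v}_{p,q}}.\tag{3}$$

**(III)** *Let $p=\infty$ and $1<q<\infty$. If (3) holds for the symbol*
$$\sigma_*=\sum_{j\ge0}2^{jm}\varphi_j(\xi)\varphi_0(2^{-j}\eta),$$
*then $A_1<\infty$. In particular, (3) fails for $w_j\approx1+j$ and $v\equiv1$, although $A_{q'}<\infty$ for these weights.*

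Theorem 3.1 of [1] consists of (I), together with (3) under the hypothesis $A_{q'}<\infty$ for all $0<p\le\infty$. The symbol $\sigma_*$ satisfies all the assumptions of [1]. So **part II of that theorem is false as stated when $p=\infty$**. We prove every other case as stated. In the remaining case we prove the estimate for exactly those weights for which it is true.

### Previous work

Bényi and Torres [4] proved Leibniz-type Sobolev estimates for the class $BS^0_{1,1}$. Koezuka and Tomita [7] and Park [12] obtained Triebel–Lizorkin estimates for $BS^m_{1,1}$, allowing one argument in $L^\infty$. Arias and Rodríguez-López [1] replaced $L^\infty$ by $X_w$, which is $\mathrm{bmo}$ when $w_j\approx1+j$. They gave applications in [2].

The only proof of their theorem that I know is the one in [1]. It decomposes each coefficient $\mathtt m_j$ a second time in frequency and estimates the resulting double series with Park's vector-valued Hörmander multiplier theorem. Each of the two parts is then proved separately for finite and infinite $p$.

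The other standard route to such estimates is the dyadic ball criterion of Yamazaki [15]; see [6, 10], and [11] for $p=\infty$. That criterion needs summands with compact spectrum, so it too requires the second decomposition. Its usual proofs use the Fefferman–Stein inequality. At $p=\infty$, [11] uses Peetre's maximal function and a modified Hardy–Littlewood operator.

### What is new

Besides the sharp result at $p=\infty$, the contribution is a simpler proof. We majorise all kernels by dilates $\omega_j$ of a positive band-limited function. Then $\omega_j*|h|$ is band-limited *for every* $h$. So $T_{\sigma_j}(f,g)$ and its derivatives have a band-limited majorant, even though they need not be band-limited themselves. This has three consequences.

- The symbol is not decomposed further, and it need not have product form.
- No multiplier theorem, Peetre maximal function or vector-valued maximal theorem is used.
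- One estimate, Proposition 2, serves both (I) and (II) for all $p$ and $q$.

The individual devices are classical. Applying Nikol'skii's inequality to a kernel times a function is Marschall's idea (see [6]). Inequalities of the types (7) and (8) appear in [5], and the duality proof of (8) follows Stein's argument for conditional expectations [14]. Summing a series by means of derivative bounds goes back to Meyer [8]. Band-limited weights are familiar from Fourier restriction theory.

## 2. The majorant

Fix $0<r<\min(1,p,q)$ such that $\delta:=n(1/r-1)<s$.

We need two elementary properties of the sequence norms. First, $\|(h_j)\|_{p,q}^r=\|(|h_j|^r)\|_{p/r,q/r}$, so Minkowski's inequality gives
$$\Big\|\Big(\sum_k|h_{j,k}|\Big)_j\Big\|_{p,q}^r\le\sum_k\|(h_{j,k})_j\|_{p,q}^r.\tag{4}$$
Second,
$$\|(h_{j+k})_j\|_{p,q}\le2^{nk_-/q}\|(h_j)\|_{p,q}\qquad(k\in\mathbb Z).\tag{5}$$
This is immediate unless $q<p=\infty$ and $k<0$. In that case, enlarge $Q\in\mathcal D_\nu$ to its ancestor in $\mathcal D_{(\nu+k)_+}$, whose measure is at most $2^{n|k|}|Q|$.

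Now define
$$\omega=(1+|\cdot|)^{-(n+1)/r}*|\mathcal F^{-1}\varphi_0|^2,\qquad\omega_j=2^{jn}\omega(2^j\cdot),\qquad P_jh=\omega_j*|h|.$$
The ratio $(1+|x-y|)/(1+|x|)$ lies between $(1+|y|)^{-1}$ and $1+|y|$. Also, $|\mathcal F^{-1}\varphi_0|^2$ is a nonzero Schwartz function with spectrum in $\{|\xi|\le3\}$. Hence
$$\omega(x)\approx(1+|x|)^{-(n+1)/r},\qquad\operatorname{supp}\hat\omega\subset\{|\xi|\le3\}.\tag{6}$$
In particular, every Schwartz function is $O(\omega)$, and $\|P_jh\|_\infty\lesssim\|h\|_\infty$.

**Lemma 1.** *Let $R\ge1$, and let each $h_j$ be bounded with spectrum in $\{|\xi|\le R2^j\}$. Then, with a constant independent of $R$,*
$$\|(P_jh_j)\|_{p,q}\lesssim R^\delta\|(h_j)\|_{p,q}.$$

*Proof.* If $F\in L^1$ has spectrum in $\{|\xi|\le\rho\}$, Fourier inversion gives $\|F\|_\infty\lesssim\rho^n\|F\|_1$. Inserting this in $\|F\|_1\le\|F\|_\infty^{1-r}\int|F|^r$, we get
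$$\|F\|_1^r\lesssim\rho^{n(1-r)}\int|F|^r.$$
Take $F(y)=\omega_j(x-y)h_j(y)$ and $\rho=4R2^j$. By (6),
$$(P_jh_j)^r\lesssim R^{\delta r}\,\kappa_j*|h_j|^r,\qquad\text{where }\kappa_j(x)=2^{jn}(1+2^j|x|)^{-n-1}.\tag{7}$$

It therefore suffices to prove
$$\|(\kappa_j*a_j)\|_{\tilde p,\tilde q}\lesssim\|(a_j)\|_{\tilde p,\tilde q}\qquad(a_j\ge0,\quad1<\tilde p,\tilde q\le\infty),\tag{8}$$
and to apply it with $\tilde p=p/r$ and $\tilde q=q/r$.

The case $\tilde p=\tilde q=\infty$ is clear. For $1\le\tilde q<\infty$ and $G\ge0$, Jensen's inequality and Fubini's theorem give
$$\int G\sum_{j\ge\nu}(\kappa_j*a_j)^{\tilde q}\lesssim\int G_\nu\sum_{j\ge\nu}a_j^{\tilde q},\qquad\text{where }G_\nu=\sup_{j\ge\nu}\kappa_j*G.$$

- **If $1\le\tilde q\le\tilde p<\infty$,** take $\nu=0$ and the supremum over $G$ in the unit ball of $L^{(\tilde p/\tilde q)'}$. Since $\kappa_0$ is radially decreasing and integrable, $G_0\lesssim MG$, where $M$ is the Hardy–Littlewood maximal operator. This operator is bounded on $L^t$ for $1<t\le\infty$ [13, Chapters I and III], and (8) follows.

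- **If $1<\tilde p<\tilde q\le\infty$,** then $1\le\tilde q'<\tilde p'<\infty$. As $\kappa_j$ is even, (8) follows from the previous case by duality.

- **If $\tilde q<\tilde p=\infty$,** take $G=\mathbf 1_Q/|Q|$ with $Q\in\mathcal D_\nu$. On the cube $Q+2^{-\nu}z$, $z\in\mathbb Z^n$, we have $G_\nu\lesssim|Q|^{-1}(1+|z|)^{-n-1}$. For $|z|\le2\sqrt n$ this follows from $\|\kappa_j\|_1\lesssim1$. For larger $z$ it follows from $\kappa_j(x)\le2^{-\nu}|x|^{-n-1}$, valid for $j\ge\nu$. Summing over $z$ gives (8). ∎

We record one consequence. For bounded $u$, any numbers $\lambda_j>0$, and $q<\infty$,
$$\sup_j\lambda_j\|\Delta_ju\|_\infty\lesssim\|(\lambda_j\Delta_ju)\|_{\infty,q}.\tag{9}$$
Indeed, $\Delta_ju=S_{j+1}\Delta_ju$. So (6) gives $|\Delta_ju(x)|\lesssim P_j(\Delta_ju)(x')$ whenever $x$ and $x'$ lie in the same cube of $\mathcal D_j$. Average the $q$-th power over $x'$ and apply Lemma 1.

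## 3. The main estimate

For $f,g\in\mathcal S$, put
$$f_j=\sum_{|i-j|\le L}\Delta_if,\qquad g_j=S_{j+L}\,g,\qquad H_j=2^{j(s+m)}w_j^{-1}\,(P_jf_j)(P_jg_j).$$
Each $H_j$ is bounded and, by (6), has spectrum in $\{|\xi|\le6\cdot2^j\}$.

**Proposition 2.** $\ \|T_\sigma(f,g)\|_{F^{s,1/w}_{p,q}}\lesssim\|(H_j)\|_{p,q}$.

*Proof.* Let $u_j=T_{\sigma_j}(f,g)$. By the support condition in (2), $u_j=T_{\sigma_j}(f_j,g_j)$. Since $\sum_j|\sigma_j|\lesssim(1+|\xi|)^m$, the series $\sum_ju_j$ converges boundedly to $T_\sigma(f,g)$. Thus $\Delta_\ell$ may be applied termwise.

We have $\partial^\alpha u_j=T_{\sigma_{j,\alpha}}(f_j,g_j)$, where $\sigma_{j,\alpha}=(\partial_x+i(\xi+\eta))^\alpha\sigma_j$. By (2), the functions
$$(\xi,\eta)\mapsto2^{-j(m+|\alpha|)}\sigma_{j,\alpha}(x,2^j\xi,2^j\eta)$$
are supported in a fixed ball, and each of their derivatives is bounded uniformly in $j$ and $x$. So their inverse Fourier transforms are $O(\omega(y)\omega(z))$, uniformly in $j$ and $x$. Rescaling gives
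$$|\partial^\alpha u_j|\lesssim2^{j(m+|\alpha|)}(P_jf_j)(P_jg_j)=2^{j(|\alpha|-s)}w_jH_j.\tag{10}$$

Fix an even integer $N>s+n/q$, so that $|D|^N$ is a differential operator. The functions $\varphi_0$, $\varphi$ and $|\xi|^{-N}\varphi$ belong to $C_c^\infty$. Hence
$$|\Delta_\ell u_j|\lesssim P_\ell u_j\quad(\ell\ge0),\qquad|\Delta_\ell u_j|\lesssim2^{-\ell N}P_\ell(|D|^Nu_j)\quad(\ell\ge1).$$
Write $j=\ell+k$. Use the first bound if $k\ge0$ and the second if $k<0$. By (10) and (1),
$$2^{\ell s}w_\ell^{-1}|\Delta_\ell T_\sigma(f,g)|\lesssim\sum_{k\in\mathbb Z}(1+|k|)^b\,2^{-ks-Nk_-}\,P_\ell H_{\ell+k}.$$

Lemma 1 with $R=6\cdot2^{k_+}$, followed by (5), gives
$$\|(P_\ell H_{\ell+k})_\ell\|_{p,q}\lesssim2^{\delta k_++nk_-/q}\|(H_j)\|_{p,q}.$$
Therefore, by (4),
$$\|T_\sigma(f,g)\|^r_{F^{s,1/w}_{p,q}}\lesssim\|(H_j)\|_{p,q}^r\sum_{k\in\mathbb Z}\Big[(1+|k|)^b\,2^{-(s-\delta)k_+-(N-s-n/q)k_-}\Big]^r.$$
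The series converges because $s>\delta$ and $N>s+n/q$. ∎

## 4. Proof of (I) and (II)

In each part we bound one factor of $H_j$ in $L^\infty$ and apply Lemma 1, with $R=2^{L+1}$, to the other.

### Part (I)

For a large fixed integer $c$, we can write $\varphi_0=\theta\,\phi(2^{-c}\cdot)$ with $\theta\in C_c^\infty$. Hence, by (1),
$$\|P_jg_j\|_\infty\lesssim\|\phi(2^{-j-L-c}D)g\|_\infty\lesssim w_j\|g\|_{X_w}.$$
Lemma 1, (4) and (5) now give
$$\|(H_j)\|_{p,q}\lesssim\|g\|_{X_w}\|(2^{j(s+m)}f_j)\|_{p,q}\lesssim\|g\|_{X_w}\|f\|_{F^{s+m}_{p,q}}.$$
Proposition 2 completes the proof. ∎

### Part (II)

Here $2^{j(s+m)}\|P_jf_j\|_\infty\lesssim\|f\|_{B^{s+m}_{\infty,\infty}}$. So Lemma 1, (1) and (5) give
$$\|(H_j)\|_{p,q}\lesssim\|f\|_{B^{s+m}_{\infty,\infty}}\|(w_j^{-1}S_jg)\|_{p,q}.$$
By Proposition 2, it remains to bound the last factor by $C\|g\|_{F^{0,v}_{p,q}}$. We use the weighted Hardy inequality, proved below:
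$$\sum_{j\ge0}w_j^{-q}\Big(\sum_{k\le j}a_k\Big)^q\le(2A_{q'})^q\sum_{k\ge0}(v_ka_k)^q\qquad(a_k\ge0).\tag{11}$$

If $p<\infty$, apply (11) with $a_k=|\Delta_kg(x)|$, take $q$-th roots, and take $L^p$ quasi-norms.

If $p=\infty$, fix $Q\in\mathcal D_\nu$. For $j\ge\nu$, split $S_jg=\sum_{k\le j}\Delta_kg$ at $k=\nu$, and apply (11) to the terms with $k\ge\nu$. This gives the pointwise bound
$$\Big(\sum_{j\ge\nu}w_j^{-q}|S_jg|^q\Big)^{1/q}\le\Big(\sum_{j\ge\nu}w_j^{-q}\Big)^{1/q}\sum_{k<\nu}|\Delta_kg|+2A_{q'}\Big(\sum_{k\ge\nu}|v_k\Delta_kg|^q\Big)^{1/q}.\tag{12}$$
The first term on the right is at most $A_1\sup_kv_k\|\Delta_kg\|_\infty$. By (9), this is $\lesssim A_1\|g\|_{F^{0,v}_{\infty,q}}$. The $L^q$ average of the second term over $Q$ is at most $2A_1\|g\|_{F^{0,v}_{\infty,q}}$. ∎

### Proof of (11)

This inequality is classical [3, 9], and we include the standard argument. Put
$$U_k=\sum_{j\ge k}w_j^{-q},\qquad V_j=\sum_{k\le j}v_k^{-q'},\qquad\gamma=\frac{q-1}2,\qquad A=A_{q'}.$$
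Then $U_j^{1/2}V_j^\gamma\le A^{q/2}$. For $0\le y<x$ we have $(x-y)/\sqrt x\le2(\sqrt x-\sqrt y)$. Telescoping therefore gives
$$\sum_{k\le j}v_k^{-q'}V_k^{-1/2}\le2V_j^{1/2},\qquad\sum_{j\ge k}w_j^{-q}U_j^{-1/2}\le2U_k^{1/2}.$$
The first bound and Hölder's inequality give
$$\Big(\sum_{k\le j}a_k\Big)^q\le2^{q-1}V_j^\gamma\sum_{k\le j}(v_ka_k)^qV_k^\gamma.$$
Multiply by $w_j^{-q}$ and sum over $j$. This yields (11), because the second bound gives
$$\sum_{j\ge k}w_j^{-q}V_j^\gamma\le2A^{q/2}U_k^{1/2}\le2A^qV_k^{-\gamma}.\qquad∎$$

## 5. Proof of (III)

The argument for $p=\infty$ in [1, §4.2.2] applies Hardy's inequality to a truncated sum and omits the first term on the right of (12). We show that this term is a real obstruction. When $v\equiv1$, the function $g$ below behaves like a truncated logarithm.

**The test functions.** On the annulus $E_j=\{\frac34\,2^j\le|\xi|\le2^j\}$ we have $\varphi_j=1$, and $\varphi_i=0$ for $i\ne j$. Choose $\Psi\in\mathcal S$ with $\hat\Psi\ge0$ supported in $E_0$ and $\Psi(0)=1$. Then $|\Psi|\le1$, and $\operatorname{Re}\Psi(x)\ge\cos1>\frac12$ for $|x|\le1$.

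Fix $\zeta\in\mathbb R^n$ with $|\zeta|=7/8$, and an integer $d\ge4$ with $2^d\ge\sqrt n$. For integers $J\ge0$ and $K\ge J+d$, define the Schwartz functions
$$g(x)=\sum_{k=0}^Jv_k^{-1}\Psi(2^kx),\qquad f(x)=\Psi(x)\sum_{j=J+d}^K2^{-j(s+m)}e^{i2^j\zeta\cdot x}.$$

**Their norms.** We have $v_k\Delta_kg=\Psi(2^k\cdot)$ for $k\le J$, and $\Delta_kg=0$ for $k>J$. Hence
$$\|g\|_{F^{0,v}_{\infty,q}}^q\le\sup_{\nu\ge0}\,2^{\nu n}\sum_{k\ge\nu}2^{-kn}\|\Psi\|_q^q\le2\|\Psi\|_q^q.$$

The spectra of $\Psi$ and $\Psi g$ lie in $\{|\xi|\le2^{J+1}\}$. For $j\ge J+d$ we have $2^{J+1}\le2^j/8$, so the translates of these spectra by $2^j\zeta$ lie in $E_j$. In particular, $\Delta_jf$ is the $j$-th term of $f$, and $\|f\|_{B^{s+m}_{\infty,\infty}}=1$.

**The lower bound.** Since $S_jg=g$ for $j\ge J$,
$$T_{\sigma_*}(f,g)=\sum_j2^{jm}(\Delta_jf)(S_jg)=\sum_{j=J+d}^K2^{-js}e^{i2^j\zeta\cdot x}\,\Psi g.$$
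Thus $2^{js}|\Delta_jT_{\sigma_*}(f,g)|=|\Psi g|$ for $J+d\le j\le K$.

On the cube $Q=[0,2^{-J-d})^n\in\mathcal D_{J+d}$ we have $|x|\le2^{-J}$, so $|\Psi g|\ge\frac14\sum_{k\le J}v_k^{-1}$ there. Testing the norm on $Q$ gives
$$\|T_{\sigma_*}(f,g)\|_{F^{s,1/w}_{\infty,q}}\ge\frac14\Big(\sum_{j=J+d}^Kw_j^{-q}\Big)^{1/q}\sum_{k=0}^Jv_k^{-1}.\tag{13}$$
If (3) holds, the right side is bounded uniformly in $J$ and $K$. Letting $K\to\infty$ and using $w_{j+d}\approx w_j$, we obtain $A_1<\infty$.

**The counterexample.** Take $w_j\approx1+j$ and $v\equiv1$, as in [1, Example 3.2(1)]. Then $(\sum_{j\ge\ell}w_j^{-q})^{1/q}\approx(1+\ell)^{-1/q'}$, so $A_{q'}<\infty$. However, with $K=2J+d$ the right side of (13) is comparable to $(1+J)^{1/q}$, which is unbounded. ∎

## 6. Two consequences

**What the original hypothesis gives at $p=\infty$.** Suppose only that $A_{q'}<\infty$. By Hölder's inequality,
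$$\sum_{k\le\ell}v_k^{-1}\le(1+\ell)^{1/q}\Big(\sum_{k\le\ell}v_k^{-q'}\Big)^{1/q'}.$$
So $A_1$ is finite for the pair $(\tilde w,v)$, where $\tilde w_j=(1+j)^{1/q}w_j$. Hence (3) holds at $p=\infty$ with target space $F^{s,1/\tilde w}_{\infty,q}$. The exponent $1/q$ cannot be lowered in general: for $0\le\varepsilon<1/q$, the weights $(1+j)^{1+\varepsilon}$ and $v\equiv1$ have $A_1=\infty$, and (III) applies.

**General symbols.** Let $\sigma\in BS^m_{1,1}$, that is,
$$|\partial_x^\alpha\partial_{\xi,\eta}^\beta\sigma|\le C_{\alpha,\beta}(1+|\xi|+|\eta|)^{m+|\alpha|-|\beta|}.$$
Write
$$\sigma=\sum_{j\ge0}\sigma\,\varphi_j(\xi)\varphi_0(2^{-j}\eta)+\sum_{j\ge1}\sigma\,\varphi_0(2^{1-j}\xi)\varphi_j(\eta).$$
The first sum satisfies (2), and so does the second after exchanging $\xi$ and $\eta$. Part (I) therefore gives
$$\|T_\sigma(f,g)\|_{F^{s,1/w}_{p,q}}\lesssim\|f\|_{F^{s+m}_{p,q}}\|g\|_{X_w}+\|f\|_{X_w}\|g\|_{F^{s+m}_{p,q}}.$$
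Under the hypotheses of (II), the last term may be replaced by $\|f\|_{F^{0,v}_{p,q}}\|g\|_{B^{s+m}_{\infty,\infty}}$. This recovers the estimates of Corollaries 3.3 and 3.4 of [1], the former with the corrected hypothesis at $p=\infty$. The Fourier series expansion of the symbol used there is not needed.

## References

1. S. Arias and S. Rodríguez-López, *Endpoint estimates for bilinear pseudodifferential operators with symbol in $BS^m_{1,1}$*, arXiv:2110.11820.
2. S. Arias and S. Rodríguez-López, *Bilinear pseudodifferential operators with symbol in $BS^m_{1,1}$ on Triebel–Lizorkin spaces with critical Sobolev index*, arXiv:2212.03542.
3. G. Bennett, *Some elementary inequalities III*, Quart. J. Math. Oxford (2) 42 (1991), 149–174.
4. Á. Bényi and R. H. Torres, *Symbolic calculus and the transposes of bilinear pseudodifferential operators*, Comm. Partial Differential Equations 28 (2003), 1161–1181.
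5. L. Diening, P. Hästö and S. Roudenko, *Function spaces of variable smoothness and integrability*, J. Funct. Anal. 256 (2009), 1731–1768; arXiv:0711.2354.
6. J. Johnsen, *Domains of pseudo-differential operators: a case for the Triebel–Lizorkin spaces*, J. Funct. Spaces Appl. 3 (2005), 263–286; arXiv:1702.01070.
7. K. Koezuka and N. Tomita, *Bilinear pseudodifferential operators with symbols in $BS^m_{1,1}$ on Triebel–Lizorkin spaces*, J. Fourier Anal. Appl. 24 (2018), 309–319.
8. Y. Meyer, *Remarques sur un théorème de J.-M. Bony*, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1–20.
9. B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972), 31–38.
10. V. Naibo and A. Thomson, *Coifman–Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs*, Trans. Amer. Math. Soc. 372 (2019), 5453–5481.
11. B. J. Park, *Sharp estimates for pseudo-differential operators of type (1,1) on Triebel–Lizorkin and Besov spaces*, arXiv:1710.00476.
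12. B. J. Park, *Equivalence of (quasi-)norms on a vector-valued function space and its applications to multilinear operators*, Indiana Univ. Math. J. 70 (2021), 1677–1716.
13. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
14. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
15. M. Yamazaki, *A quasi-homogeneous version of paradifferential operators, I*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 33 (1986), 131–174.
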